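\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\FL}{(-\Delta)^{s}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\PV}{\textup{P.V.}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{#1)} \emph{#2}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title{The Neumann solution of the one-phase fractional Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stefan problem, fractional diffusion, selfsimilar solution, free boundary, stable L\'evy process, Mellin transform.}

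\begin{abstract}
We determine the solution of $\partial_t h+\FL(h-L)_+=0$ that starts from a step, for all $s\in(0,1)$. Del Teso, Endal and V\'azquez proved that it has the form $H(xt^{-1/(2s)})$, with a continuous profile and a front $x=\xi_0t^{1/(2s)}$. We give exact formulas for $H$ and $\xi_0$ in terms of an explicit functional of the $2s$-stable L\'evy process. They are the fractional counterpart of Neumann's classical solution, and for $s=1/2$ we obtain them in closed form.

We expand $H$ to all orders on both sides of the front. At $s=1/2$ the optimal H\"older exponent turns out to be $\frac12+\frac1\pi\arctan\xi_0$, which takes every value in $(1/2,1)$ as the data vary.

Finally, we find the asymptotics of $\xi_0$ for extreme values of the data and of $s$. It was expected that $\xi_0\to0$ as $s\to0^+$. This is false: $\xi_0\to+\infty$ on one side of an explicit threshold.
\end{abstract}

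\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the one-phase fractional Stefan problem on the line, with a step as initial datum:
\begin{align}
&\partial_t h+\FL\Phi(h)=0\quad\text{in }\R\times(0,\infty),\qquad \Phi(h):=(h-L)_+,\label{P}\tag{P}\\
&h(x,0)=h_0(x):=\begin{cases}L+P_1&\text{if }x\le0,\\ L-P_2&\text{if }x>0.\end{cases}\label{IC}\tag{IC}
\end{align}
The unknown $h$ is the enthalpy, $u=\Phi(h)$ is the temperature, $L>0$ is the latent heat, $P_1,P_2>0$ and $s\in(0,1)$. The sets $\{h>L\}$ and $\{h<L\}$ are called water and ice. We normalize the operator so that its symbol is $|k|^{2s}$:
\[
\FL\psi(x)=c\,\PV\int_\R\frac{\psi(x)-\psi(y)}{|x-y|^{1+2s}}\dd y,\qquad c:=\frac{\Gamma(1+2s)\sin(\pi s)}{\pi}.
\]

For $s=1$ the solution is Neumann's. It is written with the error function, and its front is $x=\hat\xi_0\sqrt t$, where $b=\hat\xi_0$ is the positive root of
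\begin{equation}\label{eq:Neumann}
\frac{P_2}{P_1}=\frac{2e^{-b^2/4}}{b\int_{-\infty}^b e^{-y^2/4}\dd y}.
\end{equation}
For $s<1$, the main theorem of del Teso, Endal and V\'azquez \cite[Theorem 3.1]{DEV} states that $h=H(xt^{-1/(2s)})$, where $H$ is continuous and crosses the level $L$ at a single point $\xi_0>0$. It also gives $C^{1,\beta}$ regularity in the water, smoothness in the ice, an upper bound near $\xi_0^-$, and the order of decay at $+\infty$. Neither $H$ nor $\xi_0$ is identified there, and $\xi_0$ is computed numerically.

\subsection*{Outline of results}
Our main result, Theorem \ref{thm:main}, identifies both. If $X$ is the L\'evy process generated by $-\FL$, then $\xi_0$ is the only root of
\begin{equation}\label{eq:intro}
\frac{P_1}{P_1+P_2}=\E\Big[\Big(1+\sup_{0\le r\le1}\big\{(X_r^+/\xi_0)^{2s}-r\big\}\Big)^{-1}\Big].
\end{equation}
Moreover, $-H'$ is a multiple of the law of a particle which follows $X$ in the water and, after each jump into the ice, waits for the front to arrive.

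The same theorem expands $H$ to all orders on both sides of $\xi_0$. This rests on a three-term difference equation for the moments of $H'$. We also prove strict monotonicity, study analyticity, compute both tails, and show that the balance of transferred mass holds as a principal value exactly when $s>1/4$.

In Section \ref{sec:half} we solve the case $s=1/2$ in closed form. There the counterpart of \eqref{eq:Neumann} is
\begin{equation}\label{eq:Ti}
\log\Big(1+\frac{P_2}{P_1}\Big)=\frac1\pi\int_0^{1/\xi_0}\frac{\arctan y}{y}\dd y .
\end{equation}
Sections \ref{sec:ratio} and \ref{sec:s} give the asymptotics of $\xi_0$ in the four extremal regimes. Two limits are predicted in \cite[Section 7]{DEV}: $\xi_0\to\hat\xi_0$ as $s\to1^-$, and $\xi_0\to0$ as $s\to0^+$. We prove the first, and show that the second holds if and only if $P_2/P_1>0.4464\ldots$ Section \ref{sec:comments} lists what we have not been able to do.

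\medskip
\noindent{\bf Some related works.} The closest work after \cite{DEV} is that of Llorca and V\'azquez \cite{LV}. For $s<1/2$ they prove that $H\in C^{1,\beta}(\R)$ for some $\beta>0$, that $H'(\xi_0)<0$, and that the exponent $1-2s$ is optimal at $\xi_0$. For $s\ge1/2$ their main theorems are lower bounds on the ice side: $|H'|\gtrsim|\log(\xi-\xi_0)|$ if $s=1/2$, and $|H'|\gtrsim(\xi-\xi_0)^{1-2s}$ if $s>1/2$. They also study the decay at $-\infty$. We find that the true rates of blow-up are the larger quantities $(\xi-\xi_0)^{-\frac12+\frac1\pi\arctan\xi_0}$ and $(\xi-\xi_0)^{-s}$.

Chu, Kim, Kim and Nam \cite{CKKN} describe $h$ itself by stopped stable particles, for compactly supported data, and link \eqref{P} to the parabolic obstacle problem. For that problem the leading behaviour at regular points is known \cite{BFR,FRS,RT}; see \cite{SW} for higher regularity. Our leading exponents on the water side agree with that theory. In particular, the arctangent exponent appears in \cite{FR,FRS}. We use none of these results.

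Reading the space derivative of a solution as the law of a particle is a known idea for local equations, see \cite{Jou}, and our clock is built from Skorokhod's reflection formula. The supremum of a stable process corresponds formally to $\xi_0=0$. Its density was found by Darling \cite{Dar} in the Cauchy case, and Kuznetsov \cite{Kuz} studied it through two-term difference equations for the Mellin transform. Sections \ref{sec:moments} and \ref{sec:half} adapt these ideas to a moving front.

\medskip
\noindent{\bf Notation and conventions.} Throughout, $\alpha:=2s$ and $P:=P_1+P_2$. We write $f\lesssim g$ if $f\le Cg$, and $f\sim g$ if $f/g\to1$. We put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Complex powers are principal values, $B(\cdot,\cdot)$ is the Beta function, and $\gamma_E$ is Euler's constant.

\section{Definitions and known results}

\begin{definition}[Very weak solutions]
A bounded function $h$ is a very weak solution of \eqref{P}--\eqref{IC} if
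\[
\int_0^\infty\!\!\int_\R\big(h\,\partial_t\psi-\Phi(h)\FL\psi\big)\dd x\dd t+\int_\R h_0\,\psi(\cdot,0)\dd x=0
\]
for every $\psi\in C_c^\infty(\R\times[0,\infty))$.
\end{definition}

The next theorem collects what we use from \cite[Theorems 2.3 and 3.1]{DEV}. Uniqueness is due to \cite{GMP}, and the continuity statement builds on \cite{AC}.

\begin{theorem}\label{thm:known}
Problem \eqref{P}--\eqref{IC} has exactly one very weak solution. It equals $H(xt^{-1/\alpha})$, where $H$ is continuous and nonincreasing, $H(-\infty)=L+P_1$, $H(+\infty)=L-P_2$, and, with $U:=(H-L)_+$,
\begin{equation}\label{SS}\tag{SS}
-\tfrac1\alpha\,\xi H'+\FL U=0\qquad\text{in }\mathcal D'(\R).
\end{equation}
There is exactly one $\xi_0$ with $H(\xi_0)=L$. It is positive, and $U(\xi_0-z)=O(z^s)$ as $z\to0^+$. If $s>1/2$, then $H-h_0$ is integrable and has integral zero.
\end{theorem}

Let $X$ be the c\`adl\`ag L\'evy process with $X_0=0$ and $\E e^{ikX_r}=e^{-r|k|^\alpha}$. Put $X_r^+:=\max\{X_r,0\}$, $S_r:=\sup_{q\le r}X_q$ and $S:=S_1$. The facts about $S$ that we need are stated in the Appendix.

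\begin{definition}[The clock]
For $b>0$ we set
\[
T_r:=r+\sup_{0\le q\le r}\big\{(X_q^+/b)^{\alpha}-q\big\},\qquad \tau_t:=\inf\{r\ge0:T_r>t\},\qquad p(b):=\E\big[1/T_1\big].
\]
\end{definition}

Thus $T_r$ is the time needed to run through the path $X|_{[0,r]}$ by a particle which has to wait whenever it is ahead of the curve $x=bt^{1/\alpha}$.

\section{The selfsimilar solution}

Put $\delta:=|2s-1|$ and
\[
(\gamma,\gamma'):=\begin{cases}(1,1)&\text{if }s<1/2,\\
\big(\frac12+\frac1\pi\arctan\xi_0,\ \frac12+\frac1\pi\arctan\xi_0\big)&\text{if }s=1/2,\\
(s,1-s)&\text{if }s>1/2.\end{cases}
\]
The exponents on the two sides of the front will belong to the sets
\[
\Lambda:=\gamma+\N_0+\delta\N_0,\qquad \Lambda':=(\gamma'+\N_0+\delta\N_0)\cup\N.
\]

\begin{theorem}[Exact description of the selfsimilar profile]\label{thm:main}
Let $s\in(0,1)$ and $P_1,P_2>0$, and let $H$ and $\xi_0$ be as in Theorem \ref{thm:known}. Then:
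\begin{enumerate}[\rm(a)]
\item\label{a} \textup{(Free boundary)} $p$ is an increasing homeomorphism of $(0,\infty)$ onto $(0,1)$, and $p(\xi_0)=P_1/P$. That is, $\xi_0$ is the only root of \eqref{eq:intro}.

\item\label{b} \textup{(Profile)} With $b=\xi_0$ in the clock,
\[
H(\xi)=L-P_2+P\;\Pb\big(X_{\tau_1}>\xi\big)\qquad\text{for all }\xi\in\R.
\]

\item\label{c} \textup{(Monotonicity and regularity)} In $\R\setminus\{\xi_0\}$ we have $H\in C^\infty$ and $H'<0$. The profile is real analytic in $\R\setminus\{\xi_0\}$ if $s\ge1/2$, and in $\R\setminus\{0,\xi_0\}$ if $s<1/2$. If $s<1/2$ and $s\ne1/4$, it is not analytic at $0$.

\item\label{d} \textup{(Complete expansion at the free boundary)} There are polynomials $\Pi_\mu$, $\widetilde\Pi_\mu$ such that, for every $R>0$ outside $\Lambda\cup\Lambda'$ and as $z\to0^+$,
\begin{align*}
H(\xi_0-z)-L&=\sum_{\mu\in\Lambda,\ \mu<R}z^\mu\,\Pi_\mu(\log z)+O(z^R),\\
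L-H(\xi_0+z)&=\sum_{\mu\in\Lambda',\ \mu<R}z^\mu\,\widetilde\Pi_\mu(\log z)+O(z^R).
\end{align*}
The $n$-th derivatives of the remainders are $O(z^{R-n})$ for every $n$.

\item\label{e} \textup{(Leading terms)} There are $A,A'>0$ with $H(\xi_0-z)-L\sim Az^{\gamma}$ and $L-H(\xi_0+z)\sim A'z^{\gamma'}$. They satisfy
\[
\frac{A'}{A}=1\ \ (s<\tfrac12),\qquad \frac{A'}{A}=\frac{\sqrt{1+\xi_0^2}}{\xi_0}\ \ (s=\tfrac12),\qquad \frac{A'}{A}=\frac{2s\,\Gamma(1+s)}{\xi_0\,\Gamma(2-s)}\ \ (s>\tfrac12).
\]
If $s<1/2$, then on both sides of $\xi_0$
\[
H'(\xi)=-A+\frac{cA}{(1-2s)\xi_0}|\xi-\xi_0|^{1-2s}+o\big(|\xi-\xi_0|^{1-2s}\big).
\]

\item\label{f} \textup{(Behaviour at $\pm\infty$)} $-H'(\xi)\sim cP_1|\xi|^{-1-2s}$ as $\xi\to\pm\infty$.

\item\label{g} \textup{(Mass transfer)} As $R\to\infty$, the integral $\int_{-R}^R(H-h_0)\dd\xi$ tends to $0$ if $s>1/4$, to $P_1/4$ if $s=1/4$, and to $+\infty$ if $s<1/4$.
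\end{enumerate}
\end{theorem}

Parts \eqref{c}--\eqref{f}, and the derivative bounds in Lemma \ref{lem:smooth}, give the following at once.

\begin{corollary}[Optimal regularity]
If $s\ge1/2$, then $H\in C^{\gamma'}(\R)$ and $U\in C^\gamma(\R)$. If $s<1/2$, then $H\in C^{1,1-2s}(\R)$, and $U$ is Lipschitz but not $C^1$. None of these exponents can be improved.
\end{corollary}

By \cite[Corollary 3.3]{DEV}, the solution in $\R^N$ with a step across a hyperplane has the same profile, so all our results apply to it. The proof of Theorem \ref{thm:main} occupies Sections \ref{sec:rep}--\ref{sec:origin}.

\subsection{The profile and the equation for the interface point}\label{sec:rep}

\begin{lemma}\label{lem:rep}
Let $s\in(0,1]$. Then $p$ is an increasing homeomorphism of $(0,\infty)$ onto $(0,1)$. Let $p(b)=P_1/P$, and put $Z_t:=X_{\tau_t}$ and $F_t(x):=\Pb(Z_t\le x)$. Then
\[
h(x,t):=L+P\big(p(b)-F_t(x)\big)
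\]
is a selfsimilar very weak solution of \eqref{P}--\eqref{IC}. Moreover, $h\ge L$ for $x<bt^{1/\alpha}$ and $h\le L$ for $x>bt^{1/\alpha}$.
\end{lemma}

\begin{proof}
Almost surely $T_1$ is continuous and nonincreasing in $b$. It tends to $1$ as $b\to\infty$, and to $\infty$ as $b\to0$ because $S>0$. It is strictly decreasing in $b$ as long as $T_1>1$, an event of positive probability for each $b$. This proves the first assertion. Now fix $b$ and write $p=p(b)$.

\step{1}{The speed of the clock.} The function $\ell_r:=T_r-r$ is nondecreasing and right-continuous, with $\ell_0=0$. Hence $\tau$ is nondecreasing and $1$-Lipschitz, and $\{\tau_t\le r\}=\{T_r\ge t\}$. In particular $\tau_t\le t$ is a stopping time. Let $\theta_t:=\limsup_n n(\tau_{t+1/n}-\tau_t)\in[0,1]$, so that $\tau_t=\int_0^t\theta$. We claim that, for $t>0$,
\begin{equation}\label{eq:theta}
\theta_t=1\quad\text{if }Z_t<bt^{1/\alpha},\qquad\qquad \theta_t=0\quad\text{if }Z_t>bt^{1/\alpha}.
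\end{equation}
Put $r=\tau_t>0$. Then $T_{r-}\le t\le T_r$ and $T_r=\max\{T_{r-},(X_r^+/b)^\alpha\}$. If $Z_t>bt^{1/\alpha}$, then $T_r>t$ and $\tau$ is constant on $[t,T_r]$. If $Z_t<bt^{1/\alpha}$, then $T_r=t$. By right-continuity, $(X_q^+/b)^\alpha-q<t-r=\ell_r$ for $q\ge r$ close to $r$. So $\ell$ is constant just to the right of $r$, and $\theta_t=1$.

\step{2}{Scaling.} The process $(X_{ar},T_{ar})_{r\ge0}$ has the law of $(a^{1/\alpha}X_r,aT_r)_{r\ge0}$. Therefore $(Z_t,\tau_t)$ has the law of $(t^{1/\alpha}Z_1,t\tau_1)$, and
\[
\Pb(\tau_1\le r)=\Pb(T_r\ge1)=\Pb(1/T_1\le r).
\]
It follows that $\E\tau_t=pt$, and so $\E\theta_t=p$ for a.e.\ $t$. For such $t$ consider the measure $\nu_t(\mathrm{d}x):=\E[\theta_t;Z_t\in\mathrm{d}x]$. It has mass $p$ and is dominated by the law of $Z_t$. By \eqref{eq:theta}, $\nu_t((-\infty,x])$ equals $F_t(x)$ for $x<bt^{1/\alpha}$, and equals $p$ for $x\ge bt^{1/\alpha}$. Thus $F_t\le p$ in the first region, $F_t\ge p$ in the second, and
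\[
\nu_t((-\infty,x])=\min\{F_t(x),p\}=p-\Phi(h(x,t))/P .
\]

\step{3}{The equation.} For $\Psi\in C_b^2(\R)$, Dynkin's formula and the substitution $r=\tau_{t'}$ give
\begin{equation}\label{eq:Dynkin}
\E\Psi(Z_t)-\Psi(0)=-\E\int_0^{\tau_t}\FL\Psi(X_r)\dd r=-\int_0^t\!\!\int_\R\FL\Psi\dd\nu_{t'}\dd t'.
\end{equation}
Take $\Psi(x)=\int_x^\infty\psi$ with $\psi\in C_c^\infty(\R)$. Then $\FL\Psi(x)=\int_x^\infty\FL\psi$ and $\int_\R\FL\psi=0$. By Fubini's theorem, \eqref{eq:Dynkin} becomes
\[
\int_\R\big(h(\cdot,t)-h(\cdot,0)\big)\psi\dd x=-\int_0^t\!\!\int_\R\Phi(h)\FL\psi\dd x\dd t'.
\]
Since $Pp=P_1$, we have $h(\cdot,0)=h_0$ a.e. So $h$ is a very weak solution.
\end{proof}

For $s<1$, uniqueness identifies $h(\cdot,1)$ with $H$. As $H$ is continuous, $H(b)=L$, and so $b=\xi_0$. This proves Theorem \ref{thm:main}\eqref{a}--\eqref{b}.

\subsection{Regularity in the ice and water regions}

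Let $V:=-H'$, a nonnegative measure without atoms. Its restrictions $V_-$ and $V_+$ to $(-\infty,\xi_0)$ and $(\xi_0,\infty)$ have masses $P_1$ and $P_2$. Write $\phi(k):=\int e^{ik\xi}\dd V$, and define $\phi_\pm$ likewise. Taking $\Psi=e^{ikx}$ and $t=1$ in \eqref{eq:Dynkin}, we get $\phi(k)-P=-k^\alpha\int_0^1\phi_-(kt^{1/\alpha})\dd t$ for $k>0$. That is,
\begin{equation}\label{eq:ODE}
\phi'=-\alpha k^{\alpha-1}\phi_-=-\alpha k^{\alpha-1}(\phi-\phi_+)\quad\text{for }k>0,\qquad\phi(0)=P.
\end{equation}

\begin{lemma}\label{lem:Fourier}
There are $\vartheta\in(0,\pi]$, $C_*\in\mathbb C$, and a function $a$ which is bounded and continuous in the sector $0\le\arg k\le\vartheta$ and holomorphic inside it, such that
\[
\phi_-(k)=C_*e^{-k^\alpha}+e^{ik\xi_0}a(k)\qquad\text{for }k>0.
\]
If $\alpha\ge1$ we can take $C_*=0$, and if $\alpha<1$ we can take $\vartheta=\pi$.
\end{lemma}

\begin{proof}
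The function $\phi_+$ extends holomorphically to $\im k>0$, with $|\phi_+(k)|\le P_2e^{-\xi_0\im k}$. So it is enough to decompose $\phi$ instead of $\phi_-$. By \eqref{eq:ODE},
\[
\phi(k)=Pe^{-k^\alpha}+\int_0^ke^{\kappa^\alpha-k^\alpha}\phi_+(\kappa)\,\alpha\kappa^{\alpha-1}\dd\kappa ,
\]
and this formula extends $\phi$ to $\im k\ge0$.

Let $\alpha\ge1$. Choose $\vartheta$ so small that $m:=\cos(\alpha\vartheta)\ge2\xi_0\sin\vartheta$. For $k$ in the sector with $|k|=r$, integration along the ray gives
\[
|e^{-ik\xi_0}\phi(k)|\le Pe^{mr/2-mr^\alpha}+P_2\int_0^re^{m(r-\rho)/2-m(r^\alpha-\rho^\alpha)}\alpha\rho^{\alpha-1}\dd\rho .
\]
This is bounded, because $r-\rho\le1+r^\alpha-\rho^\alpha$.

Let $\alpha<1$. Write $\int_0^k=\int_0^{i\infty}-\int_k^{k+i\infty}$. The first integral contributes a multiple of $e^{-k^\alpha}$. In the second, $\kappa=k+iy$ satisfies $|\kappa|\ge y$, and hence $|\kappa^\alpha-k^\alpha|\le y^\alpha$. Its modulus is thus at most $P_2e^{-\xi_0\im k}\int_0^\infty e^{y^\alpha-\xi_0y}\alpha y^{\alpha-1}\dd y$.
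\end{proof}

For $z>0$ put $f(z):=V(\xi_0-z)$ and $g(z):=V(\xi_0+z)$.

\begin{lemma}\label{lem:smooth}
The functions $f$ and $g$ are smooth and positive, and $|f^{(n)}(z)|+|g^{(n)}(z)|\le C_nz^{-1-n}$ for all $n\ge0$. They are real analytic, except possibly $f$ at $z=\xi_0$ when $\alpha<1$. For $\xi\neq\xi_0$,
\begin{equation}\label{eq:V}
\xi V(\xi)=c\,\PV\int_{-\infty}^{\xi_0}\frac{\sgn(\xi-y)}{|\xi-y|^{\alpha}}V(y)\dd y .
\end{equation}
\end{lemma}

\begin{proof}
The measure $V_-$ is the weak limit as $\veps\to0^+$ of its Poisson integrals $\frac1\pi\re\int_0^\infty e^{-ik\xi-\veps k}\phi_-(k)\dd k$. Insert Lemma \ref{lem:Fourier} and rotate the path in the term containing $a$. The convergence is then locally uniform for $\xi<\xi_0$, and
\begin{equation}\label{eq:frep}
f(z)=\frac1\pi\re\big\{C_*\mathcal E(\xi_0-z)+J(z)\big\},
\end{equation}
where
\[
\mathcal E(\xi):=\int_0^\infty e^{-ik\xi-k^\alpha}\dd k,\qquad J(z):=\int_0^{\infty e^{i\vartheta/2}}e^{ikz}a(k)\dd k.
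\]
The function $J$ is holomorphic near $(0,\infty)$, and $|J^{(n)}(z)|\le C_nz^{-1-n}$ there. The function $\mathcal E$ is smooth with bounded derivatives, and $\mathcal E(-\xi)=\overline{\mathcal E(\xi)}$. If $\alpha<1$ and $\xi<0$, a rotation gives $\mathcal E(\xi)=i\int_0^\infty\exp(y\xi-y^\alpha e^{i\pi s})\dd y$. So in this case $\mathcal E$ is analytic off $0$, and $|\mathcal E^{(n)}(\xi)|\le n!\,|\xi|^{-1-n}$. This proves the regularity of $f$ and the bounds for it.

Now $U$ is absolutely continuous, $U'=-V_-$, and $U$ is smooth off $\xi_0$. Integrating by parts in the definition of $\FL U$ turns \eqref{SS} into \eqref{eq:V}. For $\xi>\xi_0$ this formula shows that $g$ is positive and decreasing, so that $zg(z)\le P_2$. It also shows that $g$ is holomorphic with $|g(z)|\lesssim g(|z|)$ for $|\arg z|<\pi/4$. Cauchy's estimates give the bounds for $g$.

Finally, differentiating \eqref{SS} gives $(\xi V)'=\alpha\FL V_-$ for $\xi<\xi_0$. At a zero of $V\ge0$ the left-hand side would vanish and the right-hand side would be negative. So $f>0$.
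\end{proof}

This proves Theorem \ref{thm:main}\eqref{c}, apart from its last sentence. We will use \eqref{eq:V} in the form
\begin{align}
(\xi_0-z)f(z)&=c\,z^{1-\alpha}\,\PV\int_0^\infty\frac{\sgn(y-1)}{|y-1|^\alpha}f(zy)\dd y,\label{eq:f}\\
(\xi_0+z)g(z)&=c\,z^{1-\alpha}\int_0^\infty\frac{f(zy)}{(1+y)^{\alpha}}\dd y.\label{eq:g}
\end{align}

\subsection{A difference equation for the moments}\label{sec:moments}

Define
\[
M(w):=\int_0^\infty z^wf(z)\dd z,\qquad K(w):=\frac\alpha\pi\,\Gamma(w+1)\Gamma(\alpha-1-w)\sin\big(\pi(w-s)\big).
\]

\begin{lemma}\label{lem:Mellin}
Let $\sigma:=\max\{s,1-s\}$. The integral $M(w)$ converges for $-\sigma<\re w<\alpha$. It extends meromorphically to $\mathbb C$ and satisfies
\begin{equation}\label{eq:diff}
\xi_0M(w)-M(w+1)=K(w)\,M(w+1-\alpha).
\end{equation}
Its poles are real, and the negative ones lie in $-\Lambda$. In each vertical strip, $M$ has finitely many poles and decays faster than any power of $|\im w|$.
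\end{lemma}

\begin{proof}
\step{1}{Preliminary bounds.} We claim that, for all $n\ge0$ and small $\veps>0$,
\begin{equation}\label{eq:apriori}
|f^{(n)}(z)|\le C_{n,\veps}\,z^{-1-n}\min\{z^{\sigma-\veps},z^{\veps-\alpha}\}.
\end{equation}
The primitive $v(z):=U(\xi_0-z)$ of $f$ is $O(z^s)$ at $0$. By Theorem \ref{thm:main}\eqref{b}, symmetry and \eqref{eq:tails}, we have $0\le P_1-v(z)\le P\,\Pb(S\ge z-\xi_0)=O(z^{-\alpha})$ at infinity. Also $|v^{(n)}|\le C_nz^{-n}$ for all $n$. Interpolating between these bounds on the intervals $[z,2z]$ gives \eqref{eq:apriori} with $s$ in place of $\sigma$. If $\alpha<1$, inserting $f\lesssim z^{s-1-\veps}$ into \eqref{eq:f} yields $f\lesssim z^{-s-\veps}$ near $0$. A second interpolation then gives \eqref{eq:apriori}.

Consequently $M$ is holomorphic for $-\sigma<\re w<\alpha$. Repeated integration by parts shows that it decays faster than any power in closed substrips.

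\step{2}{The equation.} Let $s-1<\re w<\alpha-1$. Multiply \eqref{eq:f} by $z^w$ and integrate. Fubini's theorem applies by \eqref{eq:apriori} with $n=0,1$, once the points $y=1\pm x$, $0<x<1/2$, are paired. With $\omega:=w+1-\alpha$, the right-hand side becomes
\[
c\,M(\omega)\;\PV\int_0^\infty\frac{\sgn(y-1)}{|y-1|^\alpha}\,y^{-1-\omega}\dd y .
\]
For $\alpha<1$ the last integral equals $B(1-\alpha,\omega+\alpha)-B(1-\alpha,-\omega)$. By the reflection formula, this is
\[
-\frac2\pi\,\Gamma(1-\alpha)\cos(\pi s)\,\Gamma(\omega+\alpha)\Gamma(-\omega)\sin\big(\pi(\omega+s)\big).
\]
For fixed $\omega$ the integral is analytic in $\alpha\in(-\re\omega,2)$, so this expression is valid for $\alpha\ge1$ too. Since $2c\,\Gamma(1-\alpha)\cos(\pi s)=\alpha$, we obtain \eqref{eq:diff}.

\step{3}{Continuation.} We continue $M$ to the right by solving \eqref{eq:diff} for $M(w+1)$. To the left we use
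\begin{align}
M(w)&=\xi_0^{-1}\big(M(w+1)+K(w)M(w+\delta)\big)&&\text{if }\alpha<1,\label{eq:L1}\\
M(w)&=\frac{M(w+1)}{\xi_0-\cot(\pi w)}&&\text{if }\alpha=1,\label{eq:L2}\\
M(w)&=\frac{\xi_0M(w+\delta)-M(w+1+\delta)}{K(w+\delta)}&&\text{if }\alpha>1.\label{eq:L3}
\end{align}
In the half-plane $\re w\le-\sigma$, the coefficients of these three relations have poles only at points of $-\gamma-\N_0$, and these poles are simple. Indeed, they come respectively from $\Gamma(w+1)$, from the roots of $\cot(\pi w)=\xi_0$, and from the zeros of $\sin(\pi(w+\delta-s))=-\sin(\pi(w+s))$. By Stirling's formula, $|K(w)|$ is comparable to $|\im w|^{\alpha-1}$ for $|\im w|\geq1$ in any vertical strip. Also $\cot(\pi w)\to\mp i$ as $\im w\to\pm\infty$. All the assertions now follow by induction.
\end{proof}

\subsection{Behaviour at the interface}

We use the standard correspondence between poles and expansions, cf.\ \cite{FGD}. Mellin inversion gives $f(z)=\frac1{2\pi i}\int_{\re w=0}z^{-1-w}M(w)\dd w$. Moving the line to $\re w=-R$, where $R\notin\Lambda$, we find
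\begin{equation}\label{eq:res}
f(z)=\sum_{\mu\in\Lambda,\ \mu<R}\operatorname*{Res}_{w=-\mu}\big(z^{-1-w}M(w)\big)+O(z^{R-1}).
\end{equation}
The rapid decay of $M$ allows us to differentiate this any number of times. Each residue is $z^{\mu-1}$ times a polynomial in $\log z$, which is constant if the pole is simple. In particular, the integral defining $M$ converges up to the first negative pole.

\begin{lemma}\label{lem:pole}
The function $M$ has a simple pole at $-\gamma$, with positive residue.
\end{lemma}

\begin{proof}
By \eqref{eq:L1}--\eqref{eq:L3} the pole is at most simple. Since $f>0$, it suffices to show that the residue is not zero.

If $\alpha<1$, then $K$ has residue $c$ at $-1$. So the residue of $M$ is $cM(-\alpha)/\xi_0$, and $M(-\alpha)=\int_0^\infty z^{-\alpha}f\dd z>0$. If $\alpha=1$, the numerator in \eqref{eq:L2} is $M(1-\gamma)>0$.

Let $\alpha>1$, and suppose that $M$ is regular at $-s$. The next pole of $1/K(w+\delta)$ is $-1-s$. So \eqref{eq:L3} shows by induction that $M$ has no poles in $-1-s<\re w\le0$. As $-\alpha>-1-s$, we get $M(-\alpha)=\int_0^\infty z^{-\alpha}f\dd z>0$. But $1/K(w+\delta)$ vanishes at $w=-\alpha$, because $K$ has a pole at $-1$. Then \eqref{eq:L3} gives $M(-\alpha)=0$, a contradiction.
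\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{d}--\eqref{e}]
Call the residue in Lemma \ref{lem:pole} $\gamma A$. Integrating \eqref{eq:res} from $0$ to $z$ gives the expansion in the water, with first term $Az^\gamma$.

For the ice, \eqref{eq:g} gives, when $s-1<\re w<\alpha-1$,
\[
N(w):=\int_0^\infty z^w(\xi_0+z)g(z)\dd z=\frac{\alpha\sin(\pi s)}{\pi}\,\Gamma(w+1)\Gamma(\alpha-1-w)\,M(w+1-\alpha).
\]
The right-hand side decays rapidly in vertical strips. Its poles to the left of the original strip lie in $-\N$ or in $\alpha-1-\Lambda$. We expand $(\xi_0+z)g(z)$ as in \eqref{eq:res}, divide by $\xi_0+z$, and integrate. The resulting exponents lie in $\N\cup(\Lambda+1-\alpha)\subset\Lambda'$. This proves \eqref{d}.

If $\alpha\ge1$, the first pole of $N$ is $\alpha-1-\gamma=-\gamma'$, and it is simple. Its residue gives
\[
\xi_0\gamma'A'=\frac{\alpha\sin(\pi s)}{\pi}\,\Gamma(\alpha-\gamma)\Gamma(\gamma)\,\gamma A .
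\]
The stated ratios follow from the reflection formula; for $\alpha=1$ note that $\sin(\pi\gamma)=(1+\xi_0^2)^{-1/2}$.

If $\alpha<1$, the first two poles of both $M$ and $N$ are $-1$ and $\alpha-2$, and they are simple. By \eqref{eq:L1}, the residues of $M$ are $A=cM(-\alpha)/\xi_0$ and $K(\alpha-2)A/\xi_0=-cA/(\delta\xi_0)$. Those of $N$ are $cM(-\alpha)=\xi_0A$ and $-cA/\delta$. Hence both $f$ and $g$ equal $A-\frac{cA}{\delta\xi_0}z^{\delta}+o(z^\delta)$.
\end{proof}

\subsection{Tails and mass transfer}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{f}--\eqref{g}]
As $\xi\to+\infty$, \eqref{eq:V} and dominated convergence give $\xi^{1+\alpha}V(\xi)\to cP_1$. Next, $K$ has residue $c$ at $\alpha-1$, and $M(0)=P_1$. By \eqref{eq:diff}, the first positive pole of $M$ is therefore a simple pole at $\alpha$ with residue $-cP_1$. Moving the line of Mellin inversion to the right gives $f(z)\sim cP_1z^{-1-\alpha}$ as $z\to\infty$. This proves \eqref{f}.

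For \eqref{g} we may assume $\alpha\le1$, by Theorem \ref{thm:known}. Put $D(R):=\int_{-R}^R(H-h_0)\dd\xi$ and $I(R):=\int_{-R}^R\xi V\dd\xi$. Integration by parts gives $I=D-RD'$. Since $D(R)/R\to0$,
\[
D(R)=R\int_R^\infty I(r)\,r^{-2}\dd r .
\]
Let $\alpha<1$. By \eqref{eq:V},
\[
I(R)=\frac{c}{1-\alpha}\int_{-\infty}^{\xi_0}\big(|R-y|^{1-\alpha}-|R+y|^{1-\alpha}\big)V(y)\dd y .
\]
The range $|y|<\xi_0$ contributes $O(R^{-\alpha})$. In the rest put $y=-Rx$. Then \eqref{f} and dominated convergence give
\[
R^{2\alpha-1}I(R)\to\frac{c^2P_1}{1-\alpha}\int_0^\infty\frac{(1+x)^{1-\alpha}-|1-x|^{1-\alpha}}{x^{1+\alpha}}\dd x=\frac{c^2P_1}{\alpha}B(1-\alpha,1-\alpha).
\]
To get the last equality, integrate by parts. The integral of $(x(1+x))^{-\alpha}$ over $x>0$ then cancels that of $(x(x-1))^{-\alpha}$ over $x>1$. Thus
\[
D(R)\sim\frac{c^2P_1}{2\alpha^2}B(1-\alpha,1-\alpha)\,R^{1-2\alpha}.
\]
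For $\alpha=1/2$ we have $c^2=1/(8\pi)$, and the right-hand side is $P_1/4$.

Let $\alpha=1$. Then $V_-\in L^2$ because $\gamma>1/2$. The antisymmetry of the Hilbert transform gives $I(R)=\frac1\pi\int\log\big|\frac{R-y}{R+y}\big|V_-(y)\dd y$. By \eqref{f} this is $O(R^{-1}\log R)$, and so $D(R)\to0$.
\end{proof}

\subsection{Loss of analyticity at the origin}\label{sec:origin}

The next lemma completes the proof of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:origin}
If $\alpha<1$ and $\alpha\ne1/2$, then $H$ is not analytic at $0$.
\end{lemma}

\begin{proof}
Suppose that it is. The numbers $\mathcal E^{(n)}(0)=(-i)^n\alpha^{-1}\Gamma((n+1)/\alpha)$ grow faster than $C^nn!$ for every $C$. So \eqref{eq:frep} forces $C_*=0$.

Since $a$ is bounded in the upper half-plane, we can continue $J$ to $|\arg z|<\pi$ by integrating along the ray $\arg k=(\pi-\arg z)/2$. Hence $f(z)=\frac1{2\pi}\big(J(z)+\overline{J(\bar z)}\big)$ is holomorphic there, and $zf(z)$ is bounded in closed subsectors. Combining this with \eqref{eq:apriori} and the Phragm\'en--Lindel\"of principle in the variable $\log z$, we get, in each closed subsector and for some $\veps>0$,
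\[
|zf(z)|\lesssim\min\{|z|^{\veps},|z|^{-\veps}\}.
\]
Therefore \eqref{eq:f} holds for $|\arg z|<\pi$, by analytic continuation.

Let $\omega:=\pi/(2\max\{\alpha,1-\alpha\})<\pi$ and $\tilde f(r):=f(re^{i\omega})$. Then
\[
\big(\xi_0e^{-i(1-\alpha)\omega}-re^{i\alpha\omega}\big)\tilde f(r)=c\int_0^\infty\frac{\sgn(y-r)}{|y-r|^\alpha}\tilde f(y)\dd y .
\]
This identity improves a bound $\tilde f=O(r^{-\beta})$ at $0$, with $\beta<1$, to $O(r^{-\beta+1-\alpha}+|\log r|)$, and to $O(1)$ if $\beta<1-\alpha$. After finitely many steps we see that $\tilde f$ is bounded.

Multiply by the conjugate of $\tilde f$ and integrate. The kernel is real and antisymmetric, so the right-hand side is purely imaginary. Thus
\[
\int_0^\infty\big(\xi_0\cos((1-\alpha)\omega)-r\cos(\alpha\omega)\big)|\tilde f(r)|^2\dd r=0 .
\]
Exactly one of the two cosines vanishes. So $\tilde f\equiv0$ and $f\equiv0$, which is absurd.
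\end{proof}

\section{The case $s=1/2$ in closed form}\label{sec:half}

\begin{theorem}\label{thm:half}
Let $s=1/2$. Then $\xi_0$ is the only root of \eqref{eq:Ti}. With $\gamma=\frac12+\frac1\pi\arctan\xi_0$,
\begin{equation}\label{eq:closed}
-H'(\xi)=\frac{P_1}{\pi}\,\frac{|\xi-\xi_0|^{\gamma-1}}{\varrho(\xi)}\exp\Big(-\frac1\pi\int_{-\infty}^{\xi_0}\frac{\log|\xi-y|}{1+y^2}\dd y\Big),
\end{equation}
where $\varrho(\xi)=\sqrt{1+\xi^2}$ for $\xi<\xi_0$, and $\varrho(\xi)=\xi$ for $\xi>\xi_0$.
\end{theorem}

For example, $P_1=P_2$ gives $\xi_0\approx0.3025$ and $\gamma\approx0.5935$. As $P_2/P_1$ runs through $(0,\infty)$, the exponent $\gamma$ runs through all of $(1/2,1)$.

\begin{proof}
\step{1}{The profile.} For $\im\zeta>0$ put
\[
G(\zeta):=\frac1\pi\int_{-\infty}^{\xi_0}\frac{V(y)}{\zeta-y}\dd y,\qquad G_0(\zeta):=(\zeta-\xi_0)^{\gamma-1}\exp\Big(-\frac1\pi\int_{-\infty}^{\xi_0}\frac{\log(\zeta-y)}{1+y^2}\dd y\Big).
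\]
Since $\im G<0$, both functions have bounded harmonic arguments. By \eqref{eq:V} and the Plemelj formula, $G(\xi+i0)$ equals $(\xi-i)V(\xi)$ for $\xi<\xi_0$, and $\xi V(\xi)$ for $\xi>\xi_0$. As $V>0$, the boundary values of $\arg G$ are $\arctan\xi-\pi/2$ and $0$ respectively. Those of $\arg G_0$ are the same, because
\[
(\gamma-1)\pi-\int_\xi^{\xi_0}\frac{\mathrm{d}y}{1+y^2}=\arctan\xi-\frac\pi2 .
\]
Hence $G/G_0$ is a positive constant. As $\zeta\to+\infty$ we have $\zeta G\to P_1/\pi$. Also $\zeta G_0\to1$, since $\int_{-\infty}^{\xi_0}(1+y^2)^{-1}\dd y=\pi\gamma$. So $G=P_1G_0/\pi$, and \eqref{eq:closed} follows by taking moduli on the real axis.

\step{2}{The interface point.} By \eqref{eq:ODE}, $\phi_-=-\phi'$ for $k>0$, and $\phi(+\infty)=0$ by the Riemann--Lebesgue lemma. Therefore
\[
\pi V(0)=\lim_{\veps\to0^+}\re\int_0^\infty e^{-\veps k}\phi_-(k)\dd k=\phi(0)=P .
\]
Compare this with \eqref{eq:closed} at $\xi=0$. Using $\int_\R\frac{\log|y|}{1+y^2}\dd y=0$ and $\pi(1-\gamma)=\int_{\xi_0}^\infty\frac{\mathrm{d}y}{1+y^2}$, we get
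\[
\log\frac{P}{P_1}=\frac1\pi\int_{\xi_0}^\infty\frac{\log(y/\xi_0)}{1+y^2}\dd y=\frac1\pi\int_0^{1/\xi_0}\frac{\arctan y}{y}\dd y .
\]
The right-hand side is strictly decreasing in $\xi_0$.
\end{proof}

\section{Dependence on $P_2/P_1$. The extremal cases}\label{sec:ratio}

It is shown in \cite[Section 6]{DEV} that $\xi_0$ tends to $+\infty$ and to $0$ at the two ends of the range of $P_2/P_1$. We give the rates and the constants.

\begin{theorem}\label{thm:ratio}
Fix $s\in(0,1)$. Then
\[
\xi_0^{2s}\sim\frac{c}{2s}\,\frac{P_1}{P_2}\quad\text{as }\frac{P_2}{P_1}\to0^+,\qquad\qquad \xi_0^{s}\sim\frac{2\,\Gamma(1+s)}{\sqrt\pi}\,\frac{P_1}{P_2}\quad\text{as }\frac{P_2}{P_1}\to+\infty .
\]
\end{theorem}

Let $Q(b):=1/p(b)-1$. This decreasing function is the value of $P_2/P_1$ for which $\xi_0=b$.

\begin{lemma}\label{lem:sandwich}
For every $b>0$,
\[
\underline Q(b):=c\int_b^\infty\E(\xi+S)^{-\alpha}\,\frac{\mathrm{d}\xi}{\xi}\ \le\ Q(b)\ \le\ c\int_b^\infty\E(\xi-b+S)^{-\alpha}\,\frac{\mathrm{d}\xi}{\xi}.
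\]
\end{lemma}

\begin{proof}
Choose $P_1,P_2$ with $\xi_0=b$. The temperature $u$ is bounded, and it is continuous up to $t=0$ except at the origin. It solves the fractional heat equation classically in $W:=\{t>0,\ x<bt^{1/\alpha}\}$, and vanishes outside $W$ for $t>0$.

Fix $y<b$, and let $r_*\le1$ be the exit time of $(y+X_r,1-r)$ from $W$. Apply Dynkin's formula at the exit times from an exhaustion of $W$ by relatively compact open sets. By the quasi-left-continuity of $X$, and since $y+X_1\neq0$ a.s., we obtain in the limit
\[
U(y)=P_1\,\Pb(r_*=1,\ y+X_1<0).
\]
Hence $P_1\Pb(S<-y)\le U(y)\le P_1\Pb(S\le b-y)$. For $\xi>b$, \eqref{SS} reads $\xi V(\xi)=\alpha c\int_{-\infty}^bU(y)(\xi-y)^{-1-\alpha}\dd y$. Insert the two bounds and use $\int_b^\infty V=P_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Let $b\to\infty$. Monotone convergence gives $\underline Q(b)\sim\frac c\alpha b^{-\alpha}$. On the other hand, by \eqref{eq:tails},
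\[
\frac{Q(b)}{1+Q(b)}=\Pb(X_{\tau_1}>b)\le\Pb(S>b)\sim\frac c\alpha b^{-\alpha}.
\]
This proves the first formula.

Let $b\to0$. For $\lambda>0$, \eqref{eq:tails} and dominated convergence in the distribution function give
\[
\E\frac1{\lambda+(S/b)^\alpha}\sim a_sb^s\int_0^\infty\frac{\mathrm{d}(x^s)}{\lambda+x^{2s}}=\frac{\pi a_s}{2\sqrt\lambda}\,b^s .
\]
We always have $\max\{1,(S/b)^\alpha\}\le T_1\le1+(S/b)^\alpha$. For $\veps\in(0,1)$ we also have $T_1\ge1-\veps+(S/b)^\alpha$ on the event $\{S_\veps=S\}$. By the Markov property, and since $S$ has no atoms,
\[
\Pb(S_\veps<S\le x)\le\Pb(S_\veps\le x)\,\sup_y\Pb(y<S_{1-\veps}\le y+x)=o(x^s)\qquad\text{as }x\to0^+.
\]
So the event $\{S_\veps<S\}$ contributes $o(b^s)$ to $\E[1/T_1]$. Letting $\veps\to0$ at the end, we get $p(b)\sim\frac\pi2a_sb^s$. This is the second formula.
\end{proof}

\section{Dependence on $s$. The extremal cases $s=0$ and $s=1$}\label{sec:s}

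In terms of Kummer's function ${}_1F_1$, put
\[
m(\rho):={}_1F_1(\tfrac12;1;-\rho),\qquad Q_0(\eta):=\frac12\int_0^\eta\log\frac\eta\rho\;m(\rho)\dd\rho={}_1F_1(-\tfrac12;1;-\eta)-1 .
\]
The last identity follows from the power series. Since $m(\rho)=e^{-\rho/2}I_0(\rho/2)\in(0,1]$, where $I_0$ is the modified Bessel function, $Q_0$ increases from $0$ to $\infty$ and $Q_0'>0$.

\begin{theorem}\label{thm:s}
Fix $P_1,P_2>0$.
\begin{enumerate}[\rm(a)]
\item As $s\to1^-$, $\xi_0$ converges to the root $\hat\xi_0$ of \eqref{eq:Neumann}.
\item Let $Q_0(\eta_0)=P_2/P_1$. As $s\to0^+$,
\[
\xi_0=e^{-\gamma_E}\,\eta_0^{-1/(2s)}\,\big(1+O(s)\big).
\]
In particular, $\xi_0$ tends to $+\infty$, to $e^{-\gamma_E}$, or to $0$, according as $P_2/P_1$ is smaller than, equal to, or larger than $Q_0(1)=0.4464\ldots$
\end{enumerate}
\end{theorem}

The prediction $\xi_0\to0$ in \cite{DEV} is motivated by the limit equation $\partial_th+\Phi(h)=0$. That equation does not apply to a step, which does not decay at infinity. Indeed, for $x>0$ we have $\FL\Phi(h_0)(x)\to-P_1/2$ as $s\to0^+$.

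\begin{proof}
(a) As $s\to1^-$, the processes $X$ converge to the one with $s=1$. They can be coupled so that the convergence is uniform on $[0,1]$ in probability \cite[Theorem 15.17]{Kal}. Hence $p(b)$ converges, for each $b$, to its value at $s=1$. These functions are increasing homeomorphisms, so $\xi_0$ converges to the number $b$ given by Lemma \ref{lem:rep} for $s=1$.

The corresponding profile solves $\frac12\xi H'+U''=0$ in $\mathcal D'(\R)$. So $U$ is continuous, $H=L-P_2$ on $(b,\infty)$, and $U'=-Ce^{-\xi^2/4}$ on $(-\infty,b)$ with $C\int_{-\infty}^be^{-y^2/4}\dd y=P_1$. Matching the point masses at $b$ gives $bP_2/2=Ce^{-b^2/4}$, which is \eqref{eq:Neumann}.

\smallskip
\noindent(b) We first show that
\begin{equation}\label{eq:LapS}
\E e^{-\lambda S}=m(\lambda^\alpha)+O(\alpha^2)\qquad\text{uniformly in }\lambda>0 .
\end{equation}
The right-hand side of \eqref{eq:Darling} is holomorphic for $|\arg q|<\pi$. When $|\arg q|\le3\pi/4$, the second derivative of $x\mapsto\log(1+e^x/q)$ is bounded by an absolute constant. Expand this function at $x=\alpha\log\lambda$, and use $\int_0^\infty\frac{\log y}{1+y^2}\dd y=0$. We find that \eqref{eq:Darling} equals
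\[
\frac{1}{\sqrt q\sqrt{q+\lambda^\alpha}}+O\Big(\frac{\alpha^2}{|q|}\Big).
\]
The first term is the Laplace transform of $t\mapsto m(t\lambda^\alpha)$. Invert at $t=1$ along the contour formed by the arc $|q|=1$, $|\arg q|\le3\pi/4$, and the rays $\arg q=\pm3\pi/4$, $|q|\ge1$. This gives \eqref{eq:LapS}.

Now let $\eta:=b^{-\alpha}$ stay in a compact subset of $(0,\infty)$. By convexity, the two bounds in Lemma \ref{lem:sandwich} differ by at most
\[
c\int_b^\infty\big((\xi-b)^{-\alpha}-\xi^{-\alpha}\big)\frac{\mathrm{d}\xi}\xi=c\,\eta\Big(\frac{\pi}{\sin(\pi\alpha)}-\frac1\alpha\Big)=O(\alpha^2).
\]
Let $\mathbf e$ be an exponential random variable of mean $1$. We use the identities
\[
x^{-\alpha}=\frac1{\Gamma(\alpha)}\int_0^\infty\lambda^{\alpha-1}e^{-\lambda x}\dd\lambda,\qquad \int_b^\infty e^{-\lambda\xi}\,\frac{\mathrm{d}\xi}\xi=\E\log_+\frac{\mathbf e}{\lambda b}.
\]
With the substitution $\rho=\lambda^\alpha$ and \eqref{eq:LapS}, they give
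\[
\underline Q(b)=\frac{\sin(\pi s)}{2\pi s}\,\E\int_0^\infty\log_+\frac{\eta\,\mathbf e^\alpha}{\rho}\,\big(m(\rho)+O(\alpha^2)\big)\dd\rho=\E\,Q_0(\eta\,\mathbf e^\alpha)+O(\alpha^2).
\]
The second derivative of $x\mapsto Q_0(e^x)$ lies in $(0,e^x/2]$, and $\E\log\mathbf e=-\gamma_E$. Therefore
\[
Q(b)=Q_0\big((e^{\gamma_E}b)^{-\alpha}\big)+O(\alpha^2).
\]
Since $Q$ is monotone, this shows first that $\xi_0^{-\alpha}\to\eta_0$. It then gives $(e^{\gamma_E}\xi_0)^{-\alpha}=\eta_0+O(\alpha^2)$, which is the assertion.
\end{proof}

\section{Comments and open problems}\label{sec:comments}

$\bullet$ For $s\ne1/2$, formula \eqref{eq:intro} is exact, but it is an expectation and not an expression in classical special functions. We have not solved \eqref{eq:diff} in such functions, and for $s\neq1/2$ we have no closed formula for the constant $A$.

$\bullet$ Whether $H$ is analytic at $0$ when $s=1/4$ is left open. In that case the two cosines in the proof of Lemma \ref{lem:origin} vanish at the same angle, and the argument gives no contradiction.

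$\bullet$ For $s>1/2$, the relation $\xi_0A'=2s\,\Gamma(1+s)A/\Gamma(2-s)$ plays the role of the Stefan condition. At $s=1$ it reads $\xi_0A'=2A$, which is the classical condition, with $A'$ the jump of the enthalpy and $A$ the slope of the temperature.

\appendix
\section{Auxiliary results on stable processes}

The supremum $S$ is a.s.\ positive and has a density, see \cite{Kuz}, and $S_t$ has the law of $t^{1/\alpha}S$. For $q,\lambda>0$ we have Darling's formula \cite{Dar}, see also \cite{KMR}:
\begin{equation}\label{eq:Darling}
\int_0^\infty e^{-qt}\,\E e^{-\lambda S_t}\dd t=\frac1q\exp\Big(-\frac1\pi\int_0^\infty\frac{\log\big(1+(\lambda y)^\alpha/q\big)}{1+y^2}\dd y\Big).
\end{equation}
By \cite[Chapter VIII, Propositions 2 and 4]{Ber}, for some $a_s>0$,
\begin{equation}\label{eq:tails}
\Pb(S>x)\sim\frac c\alpha\,x^{-\alpha}\quad\text{as }x\to\infty,\qquad\qquad \Pb(S\le x)\sim a_s\,x^s\quad\text{as }x\to0^+.
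\end{equation}
The constant is $a_s=1/(\sqrt\pi\,\Gamma(1+s))$. To see this, take $q=1$ in \eqref{eq:Darling} and let $\lambda\to\infty$. The right-hand side is asymptotic to $\lambda^{-s}$, and the left-hand side to $a_s\sqrt\pi\,\Gamma(1+s)\lambda^{-s}$.

\begin{thebibliography}{99}

\bibitem{AC} I. Athanasopoulos and L. A. Caffarelli. Continuity of the temperature in boundary heat control problems. \emph{Adv. Math.} 224 (2010), 293--315.

\bibitem{BFR} B. Barrios, A. Figalli and X. Ros-Oton. Free boundary regularity in the parabolic fractional obstacle problem. \emph{Comm. Pure Appl. Math.} 71 (2018), 2129--2159.

\bibitem{Ber} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{CKKN} R. Chu, I. Kim, Y.-H. Kim and K. Nam. The nonlocal Stefan problem via a martingale transport. arXiv:2310.04640.

\bibitem{Dar} D. A. Darling. The maximum of sums of stable random variables. \emph{Trans. Amer. Math. Soc.} 83 (1956), 164--169.

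\bibitem{DEV} F. del Teso, J. Endal and J. L. V\'azquez. The one-phase fractional Stefan problem. \emph{Math. Models Methods Appl. Sci.} 31 (2021), 83--131. arXiv:1912.00097.

\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton. The obstacle problem for the fractional Laplacian with critical drift. \emph{Math. Ann.} 371 (2018), 1683--1735.

\bibitem{FRS} A. Figalli, X. Ros-Oton and J. Serra. Regularity theory for nonlocal obstacle problems with critical and subcritical scaling. arXiv:2306.16008.

\bibitem{FGD} P. Flajolet, X. Gourdon and P. Dumas. Mellin transforms and asymptotics: harmonic sums. \emph{Theoret. Comput. Sci.} 144 (1995), 3--58.

\bibitem{GMP} G. Grillo, M. Muratori and F. Punzo. Uniqueness of very weak solutions for a fractional filtration equation. \emph{Adv. Math.} 365 (2020), 107041.

\bibitem{Jou} B. Jourdain. Diffusion processes associated with nonlinear evolution equations for signed measures. \emph{Methodol. Comput. Appl. Probab.} 2 (2000), 69--91.

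\bibitem{Kal} O. Kallenberg. \emph{Foundations of Modern Probability}, 2nd edition. Springer, 2002.

\bibitem{Kuz} A. Kuznetsov. On extrema of stable processes. \emph{Ann. Probab.} 39 (2011), 1027--1060.

\bibitem{KMR} M. Kwa\'snicki, J. Ma{\l}ecki and M. Ryznar. Suprema of L\'evy processes. \emph{Ann. Probab.} 41 (2013), 2047--2065.

\bibitem{LV} M. Llorca and J. L. V\'azquez. The fractional Stefan problem: global regularity of the bounded selfsimilar solution. arXiv:2512.17725.

\bibitem{RT} X. Ros-Oton and C. Torres-Latorre. Optimal regularity for supercritical parabolic obstacle problems. \emph{Comm. Pure Appl. Math.} 77 (2024), 1724--1765.

\bibitem{SW} P. Svinger and M. Weidner. Optimal regularity of the free boundary for parabolic nonlocal obstacle problems. arXiv:2612.35098.

\end{thebibliography}

\end{document}
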